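\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weak type bounds for nonradial measures]{Dimension dependency of the weak type bounds for maximal functions associated to finite nonradial measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the weak type constants of the centered maximal operator grow exponentially with the dimension for large classes of finite measures without any symmetry. This holds for all $p<2$ when the density decreases along rays and exceeds its averages by at most an exponential factor. For $p=1$ it also holds without monotonicity, when the support is convex. The rate of growth is optimal up to a logarithmic factor in the first case, and up to a constant factor in the second.
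\end{abstract}

\maketitle

\section{Introduction}

Let $M_\mu$ be the centered maximal operator defined by euclidean balls and a measure $\mu$ on $\mathbb R^d$, and let $c_p(\mu)$ be its weak type $(p,p)$ constant. For Lebesgue measure, E. M. Stein and J. O. Str\"omberg \cite{StSt} showed that $c_1=O(d)$; a recent preprint of D. Spector and C. B. Stockdale \cite{SpSt} gives $O(\sqrt d\log d)$. Finite measures behave very differently. J. M. Aldaz \cite[Theorem 2.3]{A} proved that if $\mu$ is finite, with a bounded, radial and nonincreasing density, then $c_1(\mu)$ is at least a constant times $(2/\sqrt3)^{d/6}$. Exponential growth was extended to $p<1.0048$ by A. Criado \cite{Cr}, and to $p<1.0378$ by Aldaz and J. P\'erez L\'azaro \cite{AP}, who also raised the base for $p=1$ to $2/55^{1/6}\approx1.026$ and admitted some unbounded densities and infinite measures. For two particular measures more is known: Criado and P. Sj\"ogren \cite{CS} obtained exponential growth for all $p<2$ in the case of Lebesgue measure on the unit ball, and for all $p<\infty$ in the gaussian case. All these results rely on rotational invariance, although it is suggested in \cite[Remark 2.6]{A} that the decay behind them should be common among nonradial measures too.

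Here we remove rotational invariance. Suppose first that the density of $\mu$ is bounded, that it is nonincreasing along rays from the origin, and that at each point $x$ it is at most $L^d$ times its average over $B(0,|x|)$. The measures of \cite{A} satisfy this with $L=1$. We prove that for every $L$ and every $1\le p<2$,
$$
c_p(\mu)\ge \frac{a_p}{\log(3L)}\exp\left(\frac{a_p\,d}{L^{2p/(2-p)}\log^3(3L)}\right),
$$
with $a_p>0$ depending only on $p$ (Theorem \ref{rays}). Neither the range of $p$ nor the power of $L$ can be improved. Next we drop monotonicity as well. If $\mu$ is a probability with convex support, and $\Lambda\ge2$ is such that some ball $B$ has mass at least $\Lambda^{-d}$ while the density is at most $\Lambda^d/|B|$, then
$$
c_1(\mu)\ge\frac1{15d}\exp\left(\frac{d}{220\log\Lambda}\right)
$$
(Theorem \ref{convex}). This applies, for instance, to the powers of any probability on the line with a bounded density whose support is an interval. The order $d/\log\Lambda$ is optimal. Finally, for $p=1$ and $L=1$ the euclidean norm can be replaced by an arbitrary one, and the base $(2/\sqrt3)^{1/6}$ by the optimal base $2/\sqrt3$ (Theorem \ref{norms}).

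\section{Notation and results}

All measures $\mu$ below are finite, nonzero and absolutely continuous, with Borel density $f$. We write $B(x,r)$ for closed balls, $B^d:=B(0,1)$, $|E|$ for Lebesgue measure, and $p'$ for the exponent conjugate to $p$. Norms of functions are taken with respect to $\mu$. Set
$$
M_\mu g(x):=\sup_{\{r>0:\ \mu(B(x,r))>0\}}\frac1{\mu(B(x,r))}\int_{B(x,r)}|g|\,d\mu,
$$
and let $c_p=c_p(\mu)$ be the least constant such that $\alpha\,\mu(\{M_\mu g>\alpha\})^{1/p}\le c_p\|g\|_p$ for all $g$ and all $\alpha>0$. Constant functions show that $c_p\ge1$, and Jensen's inequality gives $c_{p_2}^{p_2}\le c_{p_1}^{p_1}$ when $p_1<p_2$. The constants $c_p$ do not change if $\mu$ is dilated or multiplied by a scalar. The letter $C$ and the symbols $\lesssim$, $\approx$ refer to absolute constants.

We begin with an averaged form of \cite[Proposition 2.1]{A}, obtained from the same test with a Dirac delta. It is valid for the balls of any norm.

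\begin{proposition}\label{delta}
If $z$ belongs to the support of $\mu$ and $r>0$, then
$$
\mu(B(z,r))^2\le 2c_1\int_{B(z,r)}\mu(B(x,r))\,d\mu(x).
$$
\end{proposition}

\noindent{\em Proof.} Let $g:=\chi_{B(z,\delta)}/\mu(B(z,\delta))$, with $0<\delta<r$. If $x\in B(z,r-\delta)$ and $\mu(B(x,r))<s$, then $M_\mu g(x)>1/s$. So these points have measure at most $c_1s$. Letting $\delta\downarrow0$ we get
$$
\mu(\{x\in B(z,r):\mu(B(x,r))\ge s\})\ge\mu(B(z,r))-c_1s.
$$
Now integrate over $0<s<\mu(B(z,r))/c_1$. \qed

\medskip

Put $w(R):=\mu(B(0,R))$. Given $L\ge1$, we say that $\mu\in\mathcal D_d(L)$ if $f$ is bounded and, for all $x\ne0$,
\begin{equation}\label{class}
f(\lambda x)\ge f(x)\quad(0<\lambda\le1),\qquad f(x)\le L^d\,\frac{w(|x|)}{|B(0,|x|)|}.
\end{equation}

\begin{remark}
Suppose that $f$ is bounded and nonincreasing along rays, and that each set $K=\{f\ge f(x)\}$, with $x\ne0$ and $f(x)>0$, fills a fraction at least $L^{-d}$ of some ball $B(0,R)\supset K$. Then $\mu\in\mathcal D_d(L)$, because $(|x|/R)K\subset K\cap B(0,|x|)$. Thus the measures of \cite{A} belong to $\mathcal D_d(1)$, and their restrictions to an orthant belong to $\mathcal D_d(2)$. Bounded, integrable densities that are nonincreasing functions of an $\ell_s$ norm, $2\le s\le\infty$, give measures in $\mathcal D_d(\sqrt{\pi e/2})$. In general the level sets need be neither convex nor similar to each other.
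\end{remark}

\begin{theorem}\label{rays}
For each $p\in[1,2)$ there is an $a_p>0$ such that for all $d\ge1$, all $L\ge1$ and all $\mu\in\mathcal D_d(L)$,
$$
c_p(\mu)\ge \frac{a_p}{\log(3L)}\exp\left(\frac{a_p\,d}{L^{2p/(2-p)}\log^3(3L)}\right).
$$
\end{theorem}

As in the treatment of the unit ball in \cite{CS}, the gain comes from moving the test function slightly towards the origin. Since the measures of balls can no longer be computed, we select the place and the scale by means of an extremal problem.

\medskip

\noindent{\em Proof.} Define $\delta,q,\beta,\kappa,\gamma$ by
$$
\delta:=\frac{1-2/p'}{4\log(3L)},\quad \frac2q:=\frac2{p'}+\delta,\quad \beta:=\frac2q+\delta,\quad\kappa:=\beta d,\quad\gamma:=\frac2{1-\beta}.
$$
Then $0<\beta<1$ and $q'>p$. Let $A\ge1$ be the norm of $M_\mu$ on $L^{q'}(\mu)$. Marcinkiewicz interpolation with the $L^\infty$ bound gives $A^{q'}\le2^{q'}q'c_p^p/(q'-p)$, so $A\le4c_p/\delta$. Set
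$$
\eta:=\frac{\delta}{4\beta}\le\frac18,\qquad X:=(400L)^\gamma,\qquad\varepsilon:=\frac\eta X,\qquad b:=\frac{\kappa\varepsilon\eta}4 .
$$
We shall prove that
\begin{equation}\label{goal}
A\ge e^{b\eta}/6 .
\end{equation}
This suffices. Indeed, $b\eta\ge\delta^3d/(256X)$, and $\gamma\le\frac{2p}{2-p}\big(1+\frac1{\log(3L)}\big)$, so $X$ is at most $L^{2p/(2-p)}$ times a constant depending on $p$. Since (\ref{goal}) is trivial for $b<1$, we assume that $b\ge1$. Then $d\ge X\ge\gamma$, whence $d-\kappa=2d/\gamma\ge1$.

For $R\ge0$ and $r>0$ let
$$
N(R,r):=\Big(\int_{\{|z|\ge R\}}\mu(B(z,r))^q\,d\mu(z)\Big)^{1/q}.
$$

{\em Step 1: moving the test function.} Let $E:=\{R_1\le|x|<R_2\}$ and $0<\lambda\le1$. Suppose that $|x-\lambda z|\le r_1$ whenever $x\in E$, $|z|\ge R$ and $|x-z|\le r$. We claim that
\begin{equation}\label{move}
\Big(\int_{\{|z|\ge R\}}\mu(B(z,r)\cap E)^q\,d\mu(z)\Big)^{1/q}\le A\lambda^{-d/q}N(R_1,r_1).
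\end{equation}
Take $h\ge0$ supported in $\{|z|\ge R\}$, with $\|h\|_{q'}=1$. By the first condition in (\ref{class}), the image of $h\,d\mu$ under $z\mapsto\lambda z$ has the form $g\,d\mu$, with $g(\lambda z)\le\lambda^{-d}h(z)$. Hence $\int g^{q'}d\mu=\int g(\lambda z)^{q'-1}h(z)\,d\mu(z)\le\lambda^{-d(q'-1)}$, that is, $\|g\|_{q'}\le\lambda^{-d/q}$. By Fubini's theorem,
\begin{align*}
\int h(z)\mu(B(z,r)\cap E)\,d\mu(z)&=\int_E\int_{B(x,r)}h\,d\mu\,d\mu(x)\\
&\le\int_E\mu(B(x,r_1))M_\mu g(x)\,d\mu(x),
\end{align*}
and (\ref{move}) follows from H\"older's inequality and duality.

{\em Step 2: choosing the place and the scale.} Let
$$
J(R,r):=N(R,r)\,r^{-\kappa}\exp\big(b\min\{R^2/r^2,X\}\big),\qquad S:=\sup_{R,r}J(R,r).
$$
As $\mu$ is finite, $f$ is bounded and $0<\kappa<d$, we have $0<S<\infty$. Since $B(0,s)\subset B(z,2s)$ when $|z|\le s$,
\begin{equation}\label{mass}
w(s)^{1+1/q}\le N(0,2s)\le S(2s)^\kappa\qquad(s>0).
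\end{equation}
Suppose that $R^2/r^2\ge X/2$, so in particular $R\ge2r$. Let $s=2^jR$, $j\ge0$. If $s\le|z|<2s$, then $B(z,r)\subset\{s/2\le|y|\le4s\}$, and the second condition in (\ref{class}) gives $\mu(B(z,r))\le(2Lr/s)^dw(4s)$. By (\ref{mass}), the $L^q(\mu)$ norm of $z\mapsto\mu(B(z,r))$ on this shell is at most
$$
(2Lr/s)^dS(8s)^\kappa\le Sr^\kappa(16L)^d(r/s)^{d-\kappa}.
$$
We sum over $j$, and use $bX\le d$ and $(r/R)^{d-\kappa}\le(X/2)^{-d/\gamma}\le(200L)^{-d}$, to obtain
$$
J(R,r)\le2\,(16e/200)^dS<S/2 .
$$
Now fix $(R,r)$ with $J(R,r)>S/2$. After a dilation we may assume that $r=1$. By what we have just seen, $\xi:=R^2<X/2$. Writing $N:=N(R,1)>0$, we have for all $R_1\ge0$ and $r_1>0$
\begin{equation}\label{extremal}
N(R_1,r_1)\le2N\,r_1^\kappa\exp\big(b\xi-b\min\{R_1^2/r_1^2,X\}\big).
\end{equation}

{\em Step 3: decomposition into shells.} Partition $\mathbb R^d$ into $E_0:=\{|x|^2\ge\xi+\eta\}$ and the nonempty sets among
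$$
E_j:=\{\xi+\eta-j\le|x|^2<\xi+\eta-j+1\},\qquad j\ge1.
$$
Let $N_j$ be the left hand side of (\ref{move}) for $E=E_j$, so $N\le\sum_{j\ge0}N_j$. For $E_0$ we take $\lambda=r_1=1$. Then (\ref{move}) and (\ref{extremal}) give $N_0\le2ANe^{-b\eta}$.

For $j\ge1$ we take $\lambda=1-\varepsilon$. By the identity
$$
|x-\lambda z|^2=\lambda|x-z|^2+\varepsilon|x|^2-\lambda\varepsilon|z|^2,
$$
we may apply (\ref{move}) with $R_1^2=\max\{0,\xi+\eta-j\}$ and
$$
r_1^2=\lambda+\varepsilon(\xi+\eta-j+1)-\lambda\varepsilon\xi=1-\varepsilon(j-\eta-\varepsilon\xi).
$$
As $\varepsilon\xi\le\eta$ and $E_j\neq\emptyset$, we have $0<r_1^2\le1-\varepsilon(j-2\eta)\le1$. Therefore
$$
r_1^\kappa\le e^{-\kappa\varepsilon(j-2\eta)/2},\qquad\min\{R_1^2/r_1^2,X\}\ge\xi-j .
$$
Furthermore, $d/q=\kappa(1-4\eta)/2$ and $-\log\lambda\le\varepsilon/(1-\eta)$, so $\lambda^{-d/q}\le e^{\kappa\varepsilon(1-3\eta)/2}$. Since $j-1+\eta\ge\eta j$, it follows from (\ref{move}) and (\ref{extremal}) that
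$$
N_j\le2AN\exp\Big(-\frac{\kappa\varepsilon}2(j-1+\eta)+bj\Big)\le2ANe^{-bj}.
$$
Adding these estimates and recalling that $b\ge1$, we get $1\le6Ae^{-b\eta}$, which is (\ref{goal}). \qed

\medskip

In the next result there is no distinguished origin and no monotonicity. The support of $\mu$ may be all of $\mathbb R^d$.

\begin{theorem}\label{convex}
Let $\mu$ be a probability on $\mathbb R^d$ with convex support, and let $\Lambda\ge2$. Suppose that there is a ball $B$ such that $\mu(B)\ge\Lambda^{-d}$, and $f\le\Lambda^d/|B|$ on $\mathbb R^d$. Then
$$
c_1(\mu)\ge\frac1{15d}\exp\left(\frac d{220\log\Lambda}\right).
$$
\end{theorem}

\noindent{\em Proof.} For $t>0$ let
$$
u(z,t):=\int e^{-|x-z|^2/2t}\,d\mu(x),\qquad\Phi(t):=\max_{z\in\mathbb R^d}u(z,t).
$$
The main point is the inequality
\begin{equation}\label{three}
\Phi(t)^2\le15d\,c_1\,\Phi(t/2)\,\Phi(2t).
\end{equation}
Fix $t$, and let $z$ be a point where $u(\cdot,t)$ attains its maximum. The gradient vanishes at $z$, so $z$ is the barycenter of $e^{-|x-z|^2/2t}d\mu(x)$. By convexity, $z$ lies in the support of $\mu$. Put $m(\tau):=\mu(B(z,\sqrt{2t\tau}))$, so $\Phi(t)=\int_0^\infty m(\tau)e^{-\tau}d\tau$. Since $t^{-d/2}u(\cdot,t)$ solves a heat equation, $\Phi(2t)\le2^{d/2}\Phi(t)$. Hence
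$$
m(\tau)\le e^{\tau/2}u(z,2t)\le e^{\tau/2}2^{d/2}\Phi(t),
$$
and the values $\tau>T:=(d+4)\log2$ contribute at most $\Phi(t)/2$ to the integral. By the Cauchy--Schwarz inequality and Proposition \ref{delta},
\begin{align*}
\frac{\Phi(t)^2}4\le T\int_0^\infty m(\tau)^2e^{-2\tau}d\tau
&\le Tc_1\iint e^{-\max\{|x-z|^2,|x-y|^2\}/t}\,d\mu(x)\,d\mu(y)\\
&\le Tc_1\iint e^{-(|x-z|^2+|x-y|^2)/2t}\,d\mu(x)\,d\mu(y).
\end{align*}
Now $|x-z|^2+|x-y|^2=2|x-\frac{y+z}2|^2+\frac12|y-z|^2$. Integrating first in $x$, we see that the last double integral is at most $\Phi(t/2)u(z,2t)$. As $4T\le15d$, this proves (\ref{three}).

Dilate so that $B$ has radius $\sqrt d$. Then $|B|\ge2^d$, and the hypotheses yield
$$
\Phi(1)\ge e^{-d/2}\Lambda^{-d}\ge(2\Lambda)^{-d},\qquad\Phi(t)\le\min\{1,(2\Lambda)^dt^{d/2}\}.
$$
Let $\ell:=\log_2(2\Lambda)$, $n:=\lceil12\ell\rceil\le13\ell$ and $\varphi_j:=\log_2\Phi(2^j)$. By (\ref{three}), $2\varphi_j-\varphi_{j-1}-\varphi_{j+1}\le\log_2(15dc_1)$. Multiplying by $n-|j|$ and summing over $|j|<n$, we get
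$$
n^2\log_2(15dc_1)\ge2\varphi_0-\varphi_n-\varphi_{-n}\ge\frac{nd}2-3d\ell\ge\frac{nd}4 .
$$
Thus $\log_2(15dc_1)\ge d/(52\ell)\ge d/(104\log_2\Lambda)$, and $104/\log^22<220$. \qed

\begin{remark}
Let $\nu$ be a probability on $\mathbb R$ whose support is an interval, bounded or not, and whose density is at most $D$. Choose $T$ with $\nu([-T,T])\ge1/2$. Taking $B=B(0,T\sqrt d)$, we see that $\nu^{\otimes d}$ satisfies the hypotheses of Theorem \ref{convex} with $\Lambda=\max\{2,\sqrt{2\pi e}\,TD\}$. So $c_1(\nu^{\otimes d})$ grows exponentially. No moment condition is needed.
\end{remark}

When $p=1$ and $L$ is close to $1$, we obtain an explicit bound that is valid for every norm. A comparison with the euclidean case was used in a similar way by J. Arias-de-Reyna, K. Ball and R. Villa \cite{ABV}, to estimate the distance between two random points of a unit ball.

\begin{theorem}\label{norms}
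Let $\|\cdot\|$ be a norm on $\mathbb R^d$, and use it instead of the euclidean norm in the definitions of $M_\mu$ and $\mathcal D_d(L)$. If $\mu\in\mathcal D_d(L)$, then
$$
c_1(\mu)\ge\frac{\Gamma(d/3)^3}{3L^{2d}\,\Gamma(d/6)^3\,\Gamma(1+d/2)}=\frac{1+o(1)}{6\sqrt{2\pi d}}\left(\frac2{\sqrt3\,L^2}\right)^d .
$$
In particular, this holds with $L=1$ if $f$ is a bounded nonincreasing function of $\|x\|$.
\end{theorem}

\noindent{\em Proof.} Rescale the norm so that its unit ball $K$ has the same volume as the euclidean ball $B^d$. The continuous function $w(R)R^{-d/3}$ tends to $0$ at $0$ and at $\infty$, so it has a maximum. After dilating and normalizing $\mu$, we may assume that the maximum is attained at $R=1$ and that $w(1)=1$. By (\ref{class}), $f(x)\le L^d\|x\|^{-2d/3}/|B^d|$, and $0$ belongs to the support of $\mu$. We apply Proposition \ref{delta} with $z=0$ and $r=1$. Then we use Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, which says that $\iint F(x)G(x-y)H(y)\,dx\,dy$ does not decrease when the nonnegative functions $F,G,H$ are replaced by their symmetric decreasing rearrangements. This gives
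$$
\frac1{2c_1}\le\frac{L^{2d}}{|B^d|^2}\iint\frac{\chi_K(x-y)}{(\|x\|\,\|y\|)^{2d/3}}\,dx\,dy\le\frac{L^{2d}}{|B^d|^2}\iint\frac{\chi_{B^d}(x-y)}{(|x|\,|y|)^{2d/3}}\,dx\,dy .
$$
By the composition formula for Riesz kernels \cite[Section 5.10]{LL},
$$
|\cdot|^{-2d/3}*|\cdot|^{-2d/3}=\pi^{d/2}\,\frac{\Gamma(d/6)^3}{\Gamma(d/3)^3}\,|\cdot|^{-d/3}.
$$
To conclude, use $\int_{B^d}|x|^{-d/3}dx=\frac32|B^d|$, $|B^d|=\pi^{d/2}/\Gamma(1+d/2)$ and Stirling's formula. \qed

\medskip

We return to the euclidean norm. The next two propositions give upper bounds for concrete families of measures; their consequences are collected in Remark \ref{sharp}. In both proofs small radii are handled by the bound $c_1\lesssim d$ for Lebesgue measure \cite{StSt}.

\begin{proposition}\label{cones}
Let $1\le p\le2$ and $0<\rho\le1/5$, and let $d$ exceed a suitable absolute constant. Then there is a $\mu\in\mathcal D_d(4\rho^{1-2/p-2/d})$ such that
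$$
c_p(\mu)\le C(d/\rho)^5e^{10d\rho^2}.
$$
\end{proposition}

\noindent{\em Proof.} Let $n:=\max\{0,\lfloor2d/p'\rfloor-2\}$, $m:=d-2-n$ and $I:=[\rho,\rho+\rho/d]$. Define
\begin{gather*}
\Sigma:=\{(a\cos\phi,\,b\sin\phi):\ a\in\mathbb S^n,\ b\in\mathbb S^m,\ \phi\in I\}\subset\mathbb S^{d-1},\\
\Omega:=\{t\omega:\ 0\le t\le1,\ \omega\in\Sigma\}.
\end{gather*}
Let $\mu$ be normalized Lebesgue measure on $\Omega$, and let $\sigma$ be normalized area on $\Sigma$, so $d\mu=d(t^d)\,d\sigma(\omega)$. The fraction of the sphere occupied by $\Sigma$ is at least $\frac2\pi\int_I\cos^n\phi\,\sin^m\phi\,d\phi\ge4^{-d}\rho^{m+1}$, and $m+1\le d(2/p-1)+2$. Hence $\mu$ belongs to the stated class.

{\em Step 1: balls in $\Sigma$.} Let $\xi_0$ be uniform on $[0,\rho/d]$, and let $\xi_1:=|a-a'|\cos\rho$ and $\xi_2:=|b-b'|\sin\rho$. Here $a,a'$ are uniform on $\mathbb S^n$, $b,b'$ are uniform on $\mathbb S^m$, and all variables are independent. Put $V(h):=P(\xi_0^2+\xi_1^2+\xi_2^2\le h^2)$. The measure $v_j(h)$ of a cap of chordal radius $h$ in $\mathbb S^j$ satisfies
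\begin{equation}\label{cap}
v_j(Th)\le2T^jv_j(h)\qquad(T\ge1).
\end{equation}
For $j\ge2$ this holds because $v_j'(h)$ is proportional to $h^{j-1}(1-h^2/4)^{(j-2)/2}$, and for $j=0,1$ it is checked directly. Replacing $\xi_i/T$ by $\xi_i$, one variable at a time, we get
\begin{equation}\label{doubling}
V(Th)\le4T^dV(h)\qquad(T\ge1).
\end{equation}
The density of $\sigma$ with respect to the product probability on $I\times\mathbb S^n\times\mathbb S^m$ is proportional to $\cos^n\phi\,\sin^m\phi$, so it is $\approx1$. Also,
$$
|\omega-\omega'|^2=2-2\cos(\phi-\phi')+\cos\phi\cos\phi'\,|a-a'|^2+\sin\phi\sin\phi'\,|b-b'|^2,
$$
which is within a factor $1+C/d$ of $(\phi-\phi')^2+|a-a'|^2\cos^2\rho+|b-b'|^2\sin^2\rho$. Thus, by (\ref{doubling}),
\begin{equation}\label{homog}
\sigma(B(\omega,h))\approx V(h)\qquad(\omega\in\Sigma,\ h>0).
\end{equation}
We also need the following refinement of (\ref{doubling}):
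\begin{equation}\label{refined}
V(h/\sqrt\lambda)\le4\lambda^{-n/2}e^{10d\rho^2}V(h)\qquad(0<\lambda<1,\ h^2\ge1-\lambda).
\end{equation}
If $h^2<10\rho^2$, then $1-\lambda\le10\rho^2<1/2$, so $\lambda^{-d/2}\le e^{10d\rho^2}$ and (\ref{doubling}) suffices. Otherwise we condition on $\zeta:=\xi_0^2+\xi_2^2\le5\rho^2\le h^2/2$, and apply (\ref{cap}) to $\xi_1$, noting that
$$
\frac{h^2/\lambda-\zeta}{h^2-\zeta}=\frac1\lambda\Big(1+\frac{(1-\lambda)\zeta}{h^2-\zeta}\Big)\le\frac{1+10\rho^2}\lambda .
$$

{\em Step 2: large radii.} Let $r_0:=\rho/d^2$ and $\delta:=r_0/d$. Given nonzero points $x=s\omega$ and $y=t\omega'$ of $\Omega$, put $r:=\max\{|x-y|,r_0s\}$, $H:=|\omega-\omega'|$ and $H_*:=\max\{H,\delta\}$. Note that $|x-y|^2=(s-t)^2+stH^2$. We claim that
\begin{equation}\label{kernel}
\frac1{\mu(B(x,r))}\lesssim\frac{e^{10d\rho^2}}{r_0}\,\frac{k(s,t)}{V(H_*)},\qquad
k(s,t):=\begin{cases}t^{-d},&t\ge s,\\ s^{-d}(s/t)^{n/2},&t<s.\end{cases}
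\end{equation}
The point $\tau\omega''$ lies in $B(x,r)$ exactly when $|\omega-\omega''|^2\le h(\tau)^2:=(r^2-(s-\tau)^2)/(s\tau)$. We only use those $\tau$ for which $\tau/\max\{s,t\}\in[1-2\delta,1-\delta]$. They have $d(\tau^d)$-measure $\gtrsim r_0\max\{s,t\}^d$. If such a $\tau$ is at most $s$, then $s-\tau\le2r/d$, so $h(\tau)^2\ge(1-4/d^2)(r/s)^2$. If $\tau>s$, then $h(\tau)\ge H$ because $\tau<t$, and $h(\tau)\ge\delta$ because $r^2-(\tau-s)^2\ge(t-\tau)^2\ge\delta^2t^2$.

When $t\ge s$ we have $r/s\ge H_*$. So (\ref{doubling}) and (\ref{homog}) give $\mu(B(x,r))\gtrsim r_0t^dV(H_*)$, as claimed. When $t<s$ they give $\mu(B(x,r))\gtrsim r_0s^dV(h)$, where $h:=r/s\ge\delta$. If $H\le h$ we are done. If $H>h$, set $\lambda:=t/s$. From $h^2\ge(1-\lambda)^2+\lambda H^2$ we get $h^2\ge1-\lambda$ and $H_*=H\le h/\sqrt\lambda$. Now (\ref{refined}) completes the proof of (\ref{kernel}).

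The norm of $k(s,\cdot)$ in $L^{p'}(d(t^d))$ is at most $(d+1)s^{-d/p}$. This is clear if $p=1$, since then $n=0$. If $p>1$ it follows by integration, since $p'\ge2$ and $d-np'/2\ge1$. Let $G(\omega'):=(\int_0^1|g(t\omega')|^pd(t^d))^{1/p}$. By (\ref{kernel}) and H\"older's inequality, the averages of $|g|$ over all balls centered at $s\omega$, of radius at least $r_0s$, are bounded by
$$
\frac{Cd\,e^{10d\rho^2}}{r_0}\,s^{-d/p}\,\Psi(\omega),\qquad\text{where }\ \Psi(\omega):=\int_\Sigma\frac{G(\omega')}{V(H_*)}\,d\sigma(\omega').
$$
By (\ref{homog}), $\sigma(\{\omega':V(H_*)\le v\})\lesssim v$. Hence, using (\ref{doubling}) and $V(3)=1$,
$$
\int_\Sigma \frac{d\sigma(\omega')}{V(H_*)}\lesssim1+\log\frac1{V(\delta)}\lesssim d\log(d/\rho).
$$
The kernel is symmetric, so Schur's test gives $\|\Psi\|_{L^p(\sigma)}\lesssim d\log(d/\rho)\|g\|_p$. Finally, $\mu(\{s\omega:s^{-d/p}\Psi(\omega)>\alpha\})\le\alpha^{-p}\|\Psi\|^p_{L^p(\sigma)}$. So the radii under consideration obey the desired bound.

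{\em Step 3: small radii.} It is enough to check that $|\Omega\cap B(x,r)|\gtrsim|B(x,r)|$ if $x\in\Omega$ and $r<r_0|x|$. The corresponding averages are then dominated by the Lebesgue maximal function of $g\chi_\Omega$.

Write $x=(x',x'')\in\mathbb R^{n+1}\times\mathbb R^{m+1}$ and $\pi(x):=(|x'|,|x''|)$. Then $\Omega=\pi^{-1}(S)$, where $S$ is a sector of the unit disc with angle $\rho/d$. Since $|x|\rho/d\ge dr$, the sector contains a disc of radius $r/(10\sqrt d)$ all of whose points are within $r/\sqrt d$ of $\pi(x)$. Let $Y$ be uniform in $B(0,r)$, with components $Y_1$ and $Y_2$ in the directions of $x'$ and $x''$. As $|x'|,|x''|\ge\rho|x|/2\ge d^2r/2$, we have
$$
|\pi(x+Y)-\pi(x)-(Y_1,Y_2)|\le Cr/d^2\le r/(20\sqrt d).
$$
The density of $(Y_1,Y_2)$ at $y$ is $\frac d{2\pi r^2}(1-|y|^2/r^2)^{(d-2)/2}$, which is $\gtrsim d/r^2$ for $|y|\le r/\sqrt d$. Hence $P(x+Y\in\Omega)\gtrsim1$. \qed

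\medskip

The second family consists of ellipsoids. Rapidly decreasing axes play a similar role in J. Ti\v ser's differentiation theorem for gaussian measures \cite{Ti}. Grids of ratio $1+1/d$, as used below, are familiar from \cite{StSt} and \cite{NT}.

\begin{proposition}\label{ellipsoids}
Let $d\ge2$, and let $\mu$ be Lebesgue measure on an ellipsoid with semiaxes $a_1,\dots,a_d\in[\alpha,1]$, where $\alpha>0$. Writing $b_j:=s/a_j^2$, we have
$$
c_1(\mu)\le Cd^3\log^2(2d/\alpha)\,\Pi,\qquad\Pi:=\sup_{s>0}\prod_{j=1}^d\Big(\frac{(1+b_j)^2}{1+b_j+b_j^2}\Big)^{1/2}.
$$
\end{proposition}

\noindent{\em Proof.} Let the ellipsoid be $\Omega=\{Q\le1\}$, with $Q(y):=\sum y_j^2/a_j^2$. Fix $x\in\Omega$ and $r>0$. For $s>0$ put $G_1(y):=s(Q(y)-1)$, $G_2(y):=|y-x|^2-r^2$ and
$$
\Delta:=r^2+s(1-Q(x))+\sum_j\frac{b_j^2x_j^2}{1+b_j}.
$$
Since $b_j\ge s$, we have $\Delta\ge s^2/(1+s)$. We claim that there is an $s$ with $s\ge r^2/(2d)$ and $\Delta\le2dr^2$ such that
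\begin{equation}\label{volume}
|\Omega\cap B(x,r)|\gtrsim d^{-1}|B^d|\,\Delta^{d/2}\prod_j(1+b_j)^{-1/2}.
\end{equation}
The substitution $y_j=x_j/(1+b_j)+v_j\sqrt{\Delta/(1+b_j)}$ gives $G_1+G_2=\Delta(|v|^2-1)$. We let $v$ range over the ball $D:=\{|v|^2\le1-1/d\}$, which has volume at least $|B^d|/2$, and on which $G_1+G_2\le-\Delta/d$. Consider on $D$ the function
$$
F:=(G_1-G_2)/\Delta=|v|^2-1-2G_2/\Delta .
$$
As $|y-x|\le2\sqrt\Delta$, it is $10$-Lipschitz in $v$. From $G_1\ge-s$ and $G_2\ge-r^2$ we get
$$
r^2/d-2s\le\Delta F\le2r^2-\Delta/d .
$$
So $F>0$ on $D$ if $s<r^2/(2d)$, while $F<0$ on $D$ if $\Delta>2dr^2$, which happens for all large $s$. The median of $F$ on $D$ is unique and depends continuously on $s$. Therefore it vanishes for some $s$, and this $s$ satisfies the two stated inequalities.

Recall the isoperimetric inequality for convex bodies \cite{LS}: if $D$ is partitioned into measurable sets $D_1,D_2,D_3$, then
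$$
|D_3|\ge\frac{\operatorname{dist}(D_1,D_2)}{\operatorname{diam}D}\min\{|D_1|,|D_2|\}.
$$
Take $D_1=\{F<-1/d\}$ and $D_2=\{F>1/d\}$. These sets are at distance at least $1/(5d)$, and each has volume at least $|D|/2-|D_3|$. So $|D_3|\gtrsim|D|/d$. On $D_3$ both $G_1$ and $G_2$ are nonpositive, and (\ref{volume}) follows.

Let $r_0:=\alpha^2/(2d^2)$. If $r\le r_0$, then $s^2/(1+s)\le2dr_0^2$ forces $b_j\le1/d$ for all $j$, and (\ref{volume}) gives $|\Omega\cap B(x,r)|\gtrsim|B(x,r)|/d$. By comparison with Lebesgue measure, these radii contribute at most $Cd^2$ to $c_1$.

The averages of $|g|$ over larger balls centered at $x$ are at most $\int_\Omega K(x,z)|g(z)|\,dz$, where $K(x,z):=|\Omega\cap B(x,r)|^{-1}$ and $r:=\max\{|x-z|,r_0\}\le2$. For such an $r$ we have $r_0^2/(2d)\le s\le9d$ and $\Delta\le8d$. Round $s$ down to the nearest point of the grid $(1+1/d)^ir_0^2/(2d)$, $i\ge0$. Only $O(d\log(2d/\alpha))$ grid points occur. Rounding does not increase $\Delta$, and it increases the product in (\ref{volume}) by a factor at most $\sqrt e$, so (\ref{volume}) remains true. Moreover,
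$$
\Delta\ge\max\{T_s(x),r_0^2\},\qquad T_s(x):=|x-z|^2+\sum_j\frac{b_j^2x_j^2}{1+b_j}.
$$
Consequently, summing over the grid,
$$
K(x,z)\lesssim d\sum_s\frac{\chi_{\{T_s\le8d\}}(x)\prod_j(1+b_j)^{1/2}}{|B^d|\max\{T_s(x),r_0^2\}^{d/2}} .
$$
Since $T_s$ is a nonnegative quadratic polynomial in $x$,
$$
|\{T_s\le\tau\}|\le|B^d|\,\tau^{d/2}\prod_j\Big(\frac{1+b_j}{1+b_j+b_j^2}\Big)^{1/2}.
$$
So each summand has integral in $x$ at most $\Pi\,(1+\frac d2\log(8d/r_0^2))$. Thus $\sup_z\int_\Omega K(x,z)\,dx\lesssim d^3\log^2(2d/\alpha)\,\Pi$, which bounds this part of the operator on $L^1$. \qed

\begin{remark}\label{sharp}
We can now see to what extent the three theorems are optimal.

i) Fix $1\le p<2$ and $L\ge25$, and take $\rho=(5/L)^{p/(2-p)}$ in Proposition \ref{cones}. The resulting measure lies in $\mathcal D_d(L)$ for large $d$. Together with Theorem \ref{rays}, this shows that as $d\to\infty$,
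$$
\frac{a_p+o(1)}{L^{2p/(2-p)}\log^3(3L)}\le\frac1d\log\inf_{\mu\in\mathcal D_d(L)}c_p(\mu)\le10\Big(\frac5L\Big)^{2p/(2-p)}+o(1).
$$
Taking instead $p=2$ and $\rho=1/d$, we obtain for large $d$ measures in $\mathcal D_d(5)$ with $c_p\le Cd^{10}$ for every $p\ge2$. So Theorem \ref{rays} does not extend to any $p\ge2$.

ii) Let $2\le\Lambda\le e^d$, and take $a_j=\Lambda^{-j/d}$ in Proposition \ref{ellipsoids}. After normalization, $\mu$ satisfies the hypotheses of Theorem \ref{convex} with $B=B^d$. The $b_j$ form a geometric progression, so
$$
\log \Pi\le\frac12\sup_s\sum_j\min\{b_j,1/b_j\}\le\frac1{1-\Lambda^{-2/d}}\le1+\frac d{2\log\Lambda}.
$$
For larger $\Lambda$ we use the example corresponding to $e^d$. Hence, for all $d\ge2$ and all $\Lambda\ge2$, the infimum of $c_1$ over the measures in Theorem \ref{convex} lies between
$$
\frac1{15d}\exp\Big(\frac d{220\log\Lambda}\Big)\qquad\text{and}\qquad Cd^5\exp\Big(\frac d{2\log\Lambda}\Big).
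$$
In particular, a bounded density and convex support do not imply exponential growth unless some quantitative condition is added. Nor can convexity be omitted. For $p=1$ and large $d$, the measures of Proposition \ref{cones} satisfy the other hypotheses with $\Lambda=5/\rho$, and $10\rho^2<1/(220\log\Lambda)$ when $\rho$ is small.

iii) Since $(1+b)^2/(1+b+b^2)\le4/3$, Lebesgue measure on $B^d$ satisfies $c_1\le Cd^3\log^2(2d)(2/\sqrt3)^d$. So for $L=1$, the base $2/\sqrt3$ in Theorem \ref{norms} cannot be increased.
\end{remark}

\begin{remark}
The two bounds in Remark \ref{sharp} i) differ by a factor of order $\log^3(3L)$. We do not know whether this factor can be removed from Theorem \ref{rays}.
\end{remark}

\begin{thebibliography}{SpSt}

\bibitem[A]{A} J. M. Aldaz, {\em Dimension dependency of the weak type $(1,1)$ bounds for maximal functions associated to finite radial measures}, Bull. Lond. Math. Soc. 39 (2007), 203--208.

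\bibitem[AP]{AP} J. M. Aldaz and J. P\'erez L\'azaro, {\em Behavior of weak type bounds for high dimensional maximal operators defined by certain radial measures}, Positivity 15 (2011), 199--213.

\bibitem[ABV]{ABV} J. Arias-de-Reyna, K. Ball and R. Villa, {\em Concentration of the distances in finite dimensional normed spaces}, Mathematika 45 (1998), 245--252.

\bibitem[Cr]{Cr} A. Criado, {\em On the lack of dimension free estimates in $L^p$ for maximal functions associated to radial measures}, Proc. Roy. Soc. Edinburgh Sect. A 140 (2010), 541--552.

\bibitem[CS]{CS} A. Criado and P. Sj\"ogren, {\em Bounds for maximal functions associated with rotational invariant measures in high dimensions}, J. Geom. Anal. 24 (2014), 595--612.

\bibitem[LL]{LL} E. H. Lieb and M. Loss, {\em Analysis}, second edition, Amer. Math. Soc., 2001.

\bibitem[LS]{LS} L. Lov\'asz and M. Simonovits, {\em Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms 4 (1993), 359--412.

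\bibitem[NT]{NT} A. Naor and T. Tao, {\em Random martingales and localization of maximal inequalities}, J. Funct. Anal. 259 (2010), 731--779.

\bibitem[SpSt]{SpSt} D. Spector and C. B. Stockdale, {\em The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$}, arXiv:2609.05377.

\bibitem[StSt]{StSt} E. M. Stein and J. O. Str\"omberg, {\em Behavior of maximal functions in $\mathbb R^n$ for large $n$}, Ark. Mat. 21 (1983), 259--269.

\bibitem[Ti]{Ti} J. Ti\v ser, {\em Differentiation theorem for Gaussian measures on Hilbert space}, Trans. Amer. Math. Soc. 308 (1988), 655--666.

\end{thebibliography}

\end{document}
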